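\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Siegel domains over Finsler symmetric cones:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Chu asserts that the tube domain over a proper open cone $\Omega$ in a real Banach space is biholomorphic to a bounded symmetric domain exactly when $\Omega$ is a normal linearly homogeneous Finsler symmetric cone. We show that this is false as stated: the five dimensional Vinberg cone is a counterexample. It becomes true if the composite of any two symmetries is required to be linear. This requirement is necessary for every tangent norm, and is automatic for the one given by the order-unit norms. We give a short elementary proof of the corrected theorem, together with its equivalent form in terms of JB-algebras.
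\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega$ be a proper open cone in a real Banach space $V$, and let $V\oplus i\Omega$ be the tube domain over it. In finite dimensions, the work of Koecher \cite{koecher} and Vinberg \cite{vinberg} identifies the cones with symmetric tube domains as the linearly homogeneous self-dual ones. In any dimension, Braun, Kaup and Upmeier \cite{bku,ku} have shown that $V\oplus i\Omega$ is biholomorphic to a bounded symmetric domain precisely when $\overline\Omega$ is the cone of squares of a unital JB-algebra. Seeking a geometric substitute for self-duality, Chu \cite[Theorem 4.2]{chu} states that these conditions are equivalent to the following one.
\begin{enumerate}
\item[(C)] $\Omega$ is a normal linearly homogeneous Finsler symmetric cone.
\end{enumerate}
Here \emph{Finsler symmetric} means that $\Omega$ is a symmetric Banach manifold in \emph{some} compatible tangent norm invariant under the linear automorphisms of $\Omega$. (We use the numbering of the arXiv version of \cite{chu}. The definition and the equivalence with JB-algebras are restated in \cite{chu24}.)

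This statement cannot be proved in full, because it is false. In Example \ref{vin} we show that the Vinberg cone satisfies (C), although its tube domain is not symmetric. The argument in \cite{chu} relies on the claim, made in Section 2 there, that an analytic vector field on $\Omega$ which commutes with the identity vector field is linear. Such a field need only be homogeneous of degree one.

We prove instead the following theorem, in which $s_p$ is the symmetry at $p$, and $\tau(p,v)=\|v\|_p$ is the tangent norm formed by the order-unit norms.

\medskip
\noindent{\bf Main Theorem.} {\it For a proper open cone $\Omega$ in a real Banach space $V$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item $V\oplus i\Omega$ is biholomorphic to a bounded symmetric domain.
\item $\Omega$ satisfies {\rm (C)} in a tangent norm for which all the maps $s_p\circ s_q$ are linear.
\item $\Omega$ satisfies {\rm (C)} in the tangent norm $\tau$.
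\item $\Omega$ is normal and has a $\tau$-symmetry at one point.
\item In an equivalent norm, $V$ is a unital JB-algebra whose set of squares is $\overline\Omega$.
\end{enumerate}
If these hold, then the maps $s_p\circ s_q$ are linear for every tangent norm in which $\Omega$ is Finsler symmetric.}
\medskip

Thus Chu's theorem is valid in the tangent norm $\tau$. For an arbitrary tangent norm, the last sentence shows that the hypothesis added in (ii) is the weakest possible.

The closest earlier work is that of Roelands and Tiersma \cite{rt}, which follows Walsh \cite{walsh} and Lemmens, Roelands and Wortel \cite{lrw}. They prove (iv) $\Leftrightarrow$ (v) for symmetries of Thompson's metric which are not assumed differentiable. Their proof extends the symmetry to cones of semicontinuous affine functions, establishes Hua's identity, and verifies the axioms of a quadratic Jordan algebra. We keep the smoothness that is part of Chu's definition, so we do not recover their non-smooth result, but we need none of these steps. Nor do we need the Lie group of automorphisms of a symmetric space, hermitian operators or pure states, all of which enter in \cite{chu}.

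Our argument runs as follows. Half the second derivative of the symmetry is a commutative product on $V$ whose multiplication operators generate automorphisms of $\Omega$. (Recovering a Jordan product from an inversion is an old idea; see \cite{springer,rt}.) Any such product with an identity makes $V$ a JB-algebra. The Jordan identity comes from two applications of one rigidity lemma, and the norm axioms from a scalar differential equation. The same lemma gives uniqueness of the symmetries. We also prove (i) $\Leftrightarrow$ (v) directly, so that no result of \cite{bku,ku,chu,rt} is used.

Section \ref{sym} concerns symmetries, and Section \ref{jordan} contains the criterion for JB-algebras. The theorem and the counterexample are in Section \ref{tube}.

\section{Symmetric cones as Banach manifolds}\label{sym}

Throughout, $V\neq\{0\}$ is a real Banach space and $\Omega$ is a \emph{proper open cone}: a nonempty open set, closed under addition and multiplication by positive scalars, with $\overline\Omega\cap-\overline\Omega=\{0\}$. Being open and convex, it is connected and is the interior of $\overline\Omega$. Let $G(\Omega)$ be the group of bounded invertible operators on $V$ which map $\Omega$, or equivalently $\overline\Omega$, onto itself. The cone is \emph{linearly homogeneous} if this group is transitive on it. We write $I$ for the identity operator.

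We follow the definitions in \cite{chu}. A \emph{compatible tangent norm} on $\Omega$ is a continuous function $\nu:\Omega\times V\to[0,\infty)$ such that the $\nu(p,\cdot)$ are norms equivalent to that of $V$, locally uniformly in $p$. A \emph{$\nu$-isometry} is a bianalytic map $s:\Omega\to\Omega$ with $\nu(s(x),s'(x)v)=\nu(x,v)$ for all $x,v$. A \emph{$\nu$-symmetry at $p$} is an involutive $\nu$-isometry having $p$ as an isolated fixed point. The cone is \emph{Finsler symmetric} in $\nu$ if the elements of $G(\Omega)$ are $\nu$-isometries and there is exactly one $\nu$-symmetry $s_p$ at each $p\in\Omega$.

The first lemma is Cartan's familiar linearisation.

\begin{lemma}\label{inv}
A fixed point $p$ of an analytic involution $s$, defined on an open set in a real or complex Banach space, is isolated if and only if $s'(p)=-I$.
\end{lemma}

\begin{proof}
Let $A=s'(p)$, so that $A^2=I$. The map $\psi(x)=x-p+A(s(x)-p)$ satisfies $\psi(p)=0$, $\psi'(p)=2I$ and $\psi\circ s=A\circ\psi$. Hence $s$ is conjugate to $A$ near $p$, and $p$ is isolated exactly when $A$ fixes no nonzero vector. As $A$ fixes every $v+Av$, this means $A=-I$.
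\end{proof}

\begin{defin}
An \emph{inversion at $e\in\Omega$} is an analytic involution $j:\Omega\to\Omega$ such that $j(e)=e$, $j'(e)=-I$ and
\begin{equation}\label{j}
-j'(x)\in G(\Omega),\qquad -j'(x)x=j(x)\qquad(x\in\Omega).
\end{equation}
\end{defin}

\begin{lemma}\label{lin}
Let $\nu$ be a $G(\Omega)$-invariant compatible tangent norm and $e\in\Omega$.
\begin{enumerate}[\upshape (a)]
\item An inversion at $e$ is a $\nu$-symmetry at $e$.
\item If $\Omega$ is Finsler symmetric in $\nu$ and $s_e\circ s_x$ is linear for all $x\in\Omega$, then $s_e$ is an inversion at $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $g=-j'(x)$, we have $\nu(j(x),j'(x)v)=\nu(gx,-gv)=\nu(x,v)$. The fixed point $e$ is isolated by Lemma \ref{inv}.

(b) The linear map $g=s_e\circ s_x$ belongs to $G(\Omega)$, and $s_e=g\circ s_x$. Hence $s_e(x)=gx$ and, by Lemma \ref{inv}, $s_e'(x)=-g$ and $s_e'(e)=-I$.
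\end{proof}

\section{Jordan algebras and order}\label{jordan}

A \emph{Jordan algebra} is a commutative algebra whose multiplication operators $L_a:x\mapsto ax$ satisfy $[L_a,L_{a^2}]=0$. Such an algebra is power associative. A \emph{JB-algebra} is a real Jordan algebra with a complete norm such that
\[
\|ab\|\le\|a\|\|b\|,\qquad \|a^2\|=\|a\|^2,\qquad \|a^2\|\le\|a^2+b^2\|.
\]

Write $x\le y$ if $y-x\in\overline\Omega$, and $[x,y]=\{v:x\le v\le y\}$. Each $e\in\Omega$ defines the \emph{order-unit norm} $\|\cdot\|_e$, with closed unit ball $[-e,e]$. Since this ball is a neighbourhood of $0$, we have $\|\cdot\|_e\le c\|\cdot\|$ for some $c$. The cone is \emph{normal} if there is a constant $\gamma$ such that $0\le x\le y$ implies $\|x\|\le\gamma\|y\|$. In that case $[-e,e]=[0,2e]-e$ is bounded, so the two norms are equivalent. Conversely, if $[-e,e]$ is bounded, then $\Omega$ is normal because $\|\cdot\|_e$ is monotone on $\overline\Omega$.

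The set $S_e$ of \emph{states}, that is, of positive linear functionals $f$ with $f(e)=1$, is weak* compact. States are strictly positive on $\Omega$. Moreover, $v\ge0$ if and only if $f(v)\ge0$ for all $f\in S_e$, and $\|v\|_e=\sup_{f\in S_e}|f(v)|$ (see \cite[\S1.2]{hos}).

As $G(\Omega)$ is closed in the group of invertible operators, the set
\[
\fg=\{X:\ \exp tX\in G(\Omega)\text{ for all }t\in\R\}
\]
is a closed Lie algebra of bounded operators. It contains $g'(0)$ for each differentiable curve $g(t)$ in $G(\Omega)$ with $g(0)=I$, since $\exp tg'(0)=\lim_n g(t/n)^n$. Put
\[
\fk_e=\{X\in\fg: Xe=0\}.
\]
For $X\in\fk_e$, the order automorphisms $\exp tX$ fix $e$, and are therefore isometries of $\|\cdot\|_e$. The next lemma is an infinitesimal relative of the Mazur--Ulam theorem.

\begin{lemma}\label{rigid}
Let $\Omega$ be normal and $e\in\Omega$. If $P:V\to V$ is a continuous homogeneous polynomial of degree $n\ge2$ with $P'(x)\in\fk_e$ for all $x\in V$, then $P=0$.
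\end{lemma}

\begin{proof}
If a curve $y$ satisfies $\dot y(t)=X_ty(t)$ with $X_t\in\fk_e$, then $y(t+h)=(\exp hX_t)y(t)+o(h)$. So $\|y(t)\|_e$ has derivative zero and is constant.

Let $a\in V$ and let $x(t)$ solve $\dot x=P(x)$, $x(0)=a$. By Euler's identity $\dot x=\frac1nP'(x)x$, so $\|x(t)\|_e=\|a\|_e$, and the solution exists for all $t$. The curves $u=P(x)$ and $w=x+(n-1)tu$ satisfy
\[
\dot u=P'(x)u,\qquad \dot w=nu+(n-1)tP'(x)u=P'(x)w,
\]
so their norms are also constant. Hence, for all $t>0$,
\[
(n-1)t\,\|P(a)\|_e=\|w(t)-x(t)\|_e\le2\|a\|_e,
\]
which forces $P(a)=0$.
\end{proof}

\begin{proposition}\label{key}
Let $\Omega$ be normal. Suppose that $V$ carries a continuous commutative bilinear product with identity $e\in\Omega$, and that $L_a\in\fg$ for all $a\in V$. Then $(V,\|\cdot\|_e)$ is a JB-algebra and $\overline\Omega=\{a^2:a\in V\}$.
\end{proposition}

\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_e$, and $a^3$ for $aa^2$.

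\emph{The Jordan identity.} For $K\in\fk_e$, the polynomial $P(x)=K(x^2)-2x(Kx)$ has derivative $P'(x)=2([K,L_x]-L_{Kx})$. This lies in $\fg$ and annihilates $e$, so $K(x^2)=2x(Kx)$ by Lemma \ref{rigid}. By commutativity, $[L_a,L_b]\in\fk_e$ for all $a,b$. Taking $K=[L_a,L_b]$ and $x=a$ gives
\begin{equation}\label{almost}
a^3b+2a(a(ab))=3a(a^2b).
\end{equation}
Consequently the derivative of $Q(a)=aa^3-a^2a^2$ is
\[
Q'(a)b=a^3b+a(a^2b)+2a(a(ab))-4a^2(ab)=4[L_a,L_{a^2}]b.
\]
Thus $Q'(a)\in\fk_e$ for all $a$. Lemma \ref{rigid} gives $Q=0$, and so $[L_a,L_{a^2}]=\frac14Q'(a)=0$.

\emph{Squares.} We claim that
\begin{equation}\label{sq}
0\le a^2\le\|a\|^2e\qquad(a\in V).
\end{equation}
Let $\lambda$ be either the least or the greatest value of the states at $a^2$, attained at $f\in S_e$. For a suitable sign, $c=\pm(a^2-\lambda e)$ satisfies $c\ge0$ and $f(c)=0$. For $v\in V$, the function $t\mapsto f((\exp tL_v)c)$ is nonnegative and vanishes at $0$, so its derivative $f(vc)$ there is zero. In other words, $f\circ L_{a^2}=\lambda f$.

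Now consider $\vp(t)=f((\exp tL_a)e)>0$. Since $\vp'(t)=f((\exp tL_a)a)$ and $\pm a\le\|a\|e$, we have $|\vp'|\le\|a\|\vp$. By the Jordan identity,
\[
\vp''(t)=f((\exp tL_a)L_{a^2}e)=f(L_{a^2}(\exp tL_a)e)=\lambda\vp(t).
\]
Hence $r=\vp'/\vp$ satisfies $|r|\le\|a\|$ and $r'=\lambda-r^2$, so that $\lambda-\|a\|^2\le r'\le\lambda$ on $\R$. As $r$ is bounded, $0\le\lambda\le\|a\|^2$. This proves (\ref{sq}).

\emph{The norm and the cone.} By (\ref{sq}), each state $f$ gives a positive semi-definite form $f(ab)$, whence
\[
f(ab)^2\le f(a^2)f(b^2)\le\|a\|^2\|b\|^2 .
\]
This yields $\|ab\|\le\|a\|\|b\|$. With $b=e$, the first inequality gives $\|a\|^2\le\|a^2\|$, so $\|a^2\|=\|a\|^2$. Also $0\le a^2\le a^2+b^2$ implies $\|a^2\|\le\|a^2+b^2\|$. The norm is complete by normality. Finally, if $0\le x\le e$, then $\|x-e\|\le1$, and the series $\sum_{n\ge0}\binom{1/2}{n}(x-e)^n$ converges absolutely to a square root of $x$. By scaling, every element of $\overline\Omega$ is a square.
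\end{proof}

\begin{xrem}
Showing first that the commutators $[L_a,L_b]$ are derivations is the customary route to the Jordan identity, and is also taken in \cite{chu}. The resulting identity (\ref{almost}) is well known \cite{osborn}. The observation that $f(Xc)=0$ whenever $X\in\fg$, $c\ge0$, $f\ge0$ and $f(c)=0$ belongs to the theory of order derivations, which goes back to Connes \cite{connes}; see \cite{as}.
\end{xrem}

\section{Tube domains and Finsler symmetry}\label{tube}

On a normal cone $\Omega$, define $\tau(p,v)=\|v\|_p$. This is clearly $G(\Omega)$-invariant. If $\|q-p\|_p\le\varepsilon<1$, then $(1-\varepsilon)p\le q\le(1+\varepsilon)p$, and so
\[
(1-\varepsilon)\|v\|_q\le\|v\|_p\le(1+\varepsilon)\|v\|_q .
\]
Hence $\tau$ is a compatible tangent norm. The next two lemmas are smooth versions of \cite[Theorem 3.5]{lrw} and of a consequence of Sch\"affer's theorem \cite{schaffer} on gauge-preserving maps.

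\begin{lemma}\label{tau}
On a normal cone, a $\tau$-symmetry $s$ at $e$ is an inversion at $e$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, $y=s(x)$ and $T_x=-s'(x)$. The invertible operator $T_x$ maps $[-x,x]$ onto $[-y,y]$. Since the cone is proper, $x$ is an extreme point of $[-x,x]$, so $u=T_xx$ is an extreme point of $[-y,y]$. If $u\in\Omega$, then $u$ is the midpoint of the elements $y$ and $2u-y$ of $[-y,y]$, and therefore $u=y$. Thus
\[
\{x\in\Omega:T_xx\in\Omega\}=\{x\in\Omega:T_xx=s(x)\}.
\]
This set is open and closed in $\Omega$, and contains $e$ because $T_e=I$ by Lemma \ref{inv}. So $T_xx=y$ for every $x$. It follows that $T_x$ maps $[0,2x]$ onto $[0,2y]$, and hence $\overline\Omega$ onto itself.
\end{proof}

\begin{lemma}\label{unique}
On a normal cone, the composite of two inversions is linear. Two inversions at the same point are equal.
\end{lemma}

\begin{proof}
By (\ref{j}), the composite $h$ satisfies $h'(x)\in G(\Omega)$ and $h'(x)x=h(x)$. Differentiating the latter gives $h''(x)(v,x)=0$. Fix $x$ and put $P(v)=\frac12h'(x)^{-1}h''(x)(v,v)$. Then $P'(v)$ annihilates $x$, and is the derivative at $0$ of the curve $t\mapsto h'(x)^{-1}h'(x+tv)$ in $G(\Omega)$. So $P'(v)\in\fk_x$, and Lemma \ref{rigid} gives $h''(x)=0$. Therefore $h'$ is constant and $h(x)=h'(x)x$ is linear. For two inversions at $e$, we have $h'(e)=I$, so $h$ is the identity.
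\end{proof}

To pass from JB-algebras back to cones and domains, we use the following textbook facts about the operators $U_a=2L_a^2-L_{a^2}$.
\begin{enumerate}
\item[(J1)] In a JB-algebra with identity $e$, ordered by its cone of squares, the norm is $\|\cdot\|_e$, the interior of the cone consists of the invertible squares, and each $U_a$ is positive. The closed subalgebra generated by $a$ and $e$ is isometrically isomorphic to the algebra of real continuous functions on the spectrum of $a$ \cite[\S\S3.2, 3.3]{hos}.
\item[(J2)] In a real or complex unital Jordan Banach algebra, the invertible elements form an open set, on which $a\mapsto a^{-1}$ is an analytic involution with derivative $-U_a^{-1}$. For invertible $a,b$, the element $U_ab$ is invertible, and $U_a^{-1}=U_{a^{-1}}$, $U_a^{-1}a=a^{-1}$, $(U_ab)^{-1}=U_a^{-1}b^{-1}$ (see \cite[\S4.1]{cr} or \cite{up}).
\end{enumerate}
We also use Cartan's uniqueness theorem: a holomorphic self-map of a bounded domain in a complex Banach space, with a fixed point at which its derivative is $I$, is the identity \cite{fv}. Recall that such a domain is \emph{symmetric} if each of its points is an isolated fixed point of a holomorphic involution. We write $D=V\oplus i\Omega$ for the tube domain in the complexification $V_c$, to which linear and bilinear maps on $V$ are extended, and $\HH$ for the upper half-plane.

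\begin{proof}[Proof of the Main Theorem]
(ii) or (iv) $\Rightarrow$ (v). By Lemma \ref{lin}(b) or Lemma \ref{tau}, there is an inversion $j$ at some $e\in\Omega$. Define a continuous commutative product on $V$ by
\[
ab=\tfrac12j''(e)(a,b).
\]
The curve $t\mapsto-j'(e+ta)$ in $G(\Omega)$ passes through $I$ at $t=0$ with derivative $-2L_a$, so $L_a\in\fg$. Differentiating $j'(x)x=-j(x)$ at $e$ in the direction $a$ gives $2ae-a=a$, so $e$ is an identity. Proposition \ref{key} now gives (v).

\smallskip
(v) $\Rightarrow$ (ii), (iii) and the last assertion. The cone is normal by (J1). For $x\in\Omega$, both $U_x$ and $U_x^{-1}=U_{x^{-1}}$ are positive, so $U_x\in G(\Omega)$. Since $U_{x^{1/2}}e=x$, the cone is linearly homogeneous. By (J2), the map $x\mapsto x^{-1}$ is an inversion at the identity $e$. Conjugating it by elements of $G(\Omega)$, we obtain an inversion $j_p$ at each $p\in\Omega$.

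By Lemma \ref{lin}(a), $j_p$ is a $\tau$-symmetry at $p$, and by Lemmas \ref{tau} and \ref{unique} it is the only one. This proves (iii). If $\Omega$ is Finsler symmetric in any tangent norm $\nu$, then $s_p=j_p$ by Lemma \ref{lin}(a), and $s_p\circ s_q$ is linear by Lemma \ref{unique}. This proves the last assertion and, with $\nu=\tau$, also (ii).

\smallskip
(iii) $\Rightarrow$ (iv) is trivial.

\smallskip
(v) $\Rightarrow$ (i). Let $z=x+iy\in D$ and $g=U_{y^{1/2}}\in G(\Omega)$. Then $z=g(a+ie)$ with $a=g^{-1}x$. By (J1) and (J2), $z$ is invertible in $V_c$ and
\begin{equation}\label{J}
J(z):=-z^{-1}=g^{-1}\big(-a(a^2+e)^{-1}+i(a^2+e)^{-1}\big)\in D.
\end{equation}
So $J$ is a holomorphic involution of $D$. It fixes $ie$, and $J'(ie)=U_{ie}^{-1}=-I$. The affine automorphisms $w\mapsto gw+x$ carry $ie$ to every point of $D$. By Lemma \ref{inv}, every point is therefore an isolated fixed point of a holomorphic involution.

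If $y\ge e$, then the positive operator $g^{-1}$ has norm at most $1$, since $g^{-1}e=y^{-1}\le e$. By (\ref{J}), the real and imaginary parts of $J(z)$ then have norm at most $1$. Hence $z\mapsto J(z+ie)$ maps $D$ biholomorphically onto a bounded domain, which is symmetric by the preceding paragraph.

\smallskip
(i) $\Rightarrow$ (iv). Let $F$ map $D$ biholomorphically onto a bounded symmetric domain, and fix $e\in\Omega$. For $v\in[-e,e]$, the map $\zeta\mapsto F(ie+\zeta v)$ is defined on the open unit disc, so Cauchy's estimate gives $\|F'(ie)v\|\le\sup_D\|F\|$. As $F'(ie)$ is invertible, $[-e,e]$ is bounded and $\Omega$ is normal.

Let $J$ be a holomorphic involution of $D$ with isolated fixed point $ie$, so that $J'(ie)=-I$. The antiholomorphic involution $\kappa(x+iy)=-x+iy$ of $D$ has fixed point set $i\Omega$. By Cartan's uniqueness theorem, $J\kappa J\kappa$ is the identity, that is, $J$ commutes with $\kappa$. Hence $J(iy)=ij(y)$ for an analytic involution $j$ of $\Omega$, with $j(e)=e$, $j'(y)=J'(iy)|_V$ and $j'(e)=-I$.

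It remains to see that $j$ is a $\tau$-isometry. This reflects the known relation between $\tau$ and the Carath\'eodory metric (cf.\ \cite{vesentini}), and can be checked directly. Given $y\in\Omega$ and $v\in[-y,y]$, put
\[
h(\zeta)=\tfrac12\zeta(y+v)-\tfrac12\zeta^{-1}(y-v)\qquad(\zeta\in\HH).
\]
The imaginary part of $h(\zeta)$ is a combination of $y+v\ge0$ and $y-v\ge0$ with positive coefficients, so it dominates a positive multiple of $y$. Thus $h(\HH)\subset D$, and we have $h(i)=iy$ and $h'(i)=v$. For $f\in S_e$, the Schwarz--Pick lemma applied to $f\circ J\circ h:\HH\to\HH$ at $i$ gives $|f(j'(y)v)|\le f(j(y))$. So $j'(y)$ maps $[-y,y]$ into $[-j(y),j(y)]$. The same reasoning applies to its inverse $j'(j(y))$. Hence $j$ is a $\tau$-symmetry at $e$.
\end{proof}

We finish by showing that (C) alone does not imply (i).

\begin{exa}\label{vin}
In $\R^5$, with coordinates $(a,b_1,b_2,c_1,c_2)$, let $\Delta_k=ac_k-b_k^2$ and consider the Vinberg cone
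\[
\Lambda=\{a>0,\ \Delta_1>0,\ \Delta_2>0\}.
\]
It is defined by the positive definiteness of two $2\times2$ matrices with a common diagonal entry. So it is a proper open cone, and it is normal because the dimension is finite. The functions $a$ and
\[
z_k=\frac{b_k+i\sqrt{\Delta_k}}{a}\qquad(k=1,2)
\]
identify $\Lambda$ bianalytically with $(0,\infty)\times\HH\times\HH$, the inverse being given by $b_k=a\operatorname{Re}z_k$ and $c_k=a|z_k|^2$. These formulas show that the following maps, each of which fixes the coordinates not mentioned, are linear automorphisms of $\Lambda$:
\begin{equation}\label{gens}
a\mapsto\alpha a,\qquad z_k\mapsto\beta z_k+t,\qquad z_k\mapsto-\bar z_k,\qquad z_1\leftrightarrow z_2,
\end{equation}
where $\alpha,\beta>0$ and $t\in\R$. In particular, $\Lambda$ is linearly homogeneous.

The maps (\ref{gens}) generate $G(\Lambda)$. Indeed, the boundary of $\Lambda$ lies in the union of the two irreducible quadrics $\Delta_k=0$, and contains a Zariski dense part of each. So any $g\in G(\Lambda)$ permutes $\Delta_1,\Delta_2$ up to positive factors. After composing with the interchange if necessary, $\Delta_k\circ g=\beta_k^2\Delta_k$ with $\beta_k>0$. Then composition with $g$ preserves the space of linear forms vanishing on the radical of $\Delta_k$, namely the span of $a,b_k,c_k$. It therefore preserves the intersection $\R a$ of these two spans. After a dilation, which only rescales the $\beta_k$, we may assume $a\circ g=a$. Restricting $\Delta_k\circ g=\beta_k^2\Delta_k$ to the hyperplane $a=0$ now gives $b_k\circ g=\pm\beta_kb_k+t_ka$ for some $t_k\in\R$. Hence $z_k\circ g$ is $\beta_kz_k+t_k$ or $-\beta_k\bar z_k+t_k$, as required.

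It follows that the Riemannian metric
\[
\frac{da^2}{a^2}+\frac{|dz_1|^2}{(\operatorname{Im}z_1)^2}+\frac{|dz_2|^2}{(\operatorname{Im}z_2)^2}
\]
is $G(\Lambda)$-invariant. It makes $\Lambda$ the product of a line and two hyperbolic planes, which is a Riemannian symmetric space with analytic symmetries. The symmetry at each point is unique, by Lemma \ref{inv} and the fact that an isometry of a connected Riemannian manifold is determined by its value and derivative at one point. Thus \emph{$\Lambda$ satisfies} (C).

The symmetry at $e=(1,i,i)$ is $s_e(a,z_1,z_2)=(1/a,-1/z_1,-1/z_2)$. Let $g_t\in G(\Lambda)$ be the map $z_1\mapsto z_1+t$. Then $s_eg_ts_e$ fixes $a$ and $z_2$, and sends $z_1$ to $z_1/(1-tz_1)$, so that
\begin{equation}\label{nonlin}
c_1\circ(s_eg_ts_e)=\frac{ac_1}{a-2tb_1+t^2c_1}.
\end{equation}
For $t\neq0$ this is not linear, and hence neither is $s_e\circ s_{g_te}=(s_eg_ts_e)g_t^{-1}$. By the last assertion of the Main Theorem, \emph{the tube domain over $\Lambda$ is not biholomorphic to a bounded symmetric domain}. This conclusion also follows from the classical fact that $\Lambda$ is not self-dual in any inner product (see \cite[Chapter I, Exercise 10]{fk}).
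\end{exa}

\begin{xrem}
The flow $s_eg_ts_e$ commutes with dilations, so its generator commutes with the identity vector field. By (\ref{nonlin}), the $c_1$-component of this generator is $2b_1c_1/a$, which is not linear. This is exactly the step that fails in \cite{chu}. The example also contradicts (i) $\Rightarrow$ (ii) of \cite[Corollary 4.4]{chu}. It does not affect the theorem of Shima \cite{shima} and Tsuji \cite{tsuji}, which concerns symmetry in the \emph{canonical} Riemannian metric of a homogeneous cone.
\end{xrem}

\end{document}
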